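\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Kt}{\tilde{K}}
\newcommand{\Fp}{(\mathrm{F}_p)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
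\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{thmA}{Theorem \ref{ThmCharp}}
\newtheorem*{thmB}{Theorem \ref{ThmTame}}
\newtheorem*{thmC}{Theorem \ref{ThmBounded}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Burden in Henselian Valued Fields\\ of Positive Residue Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the burden of an arbitrary Henselian valued field of positive characteristic to that of its leading term structure. Defect is allowed. We deduce that Touchard's formula for the burden, in terms of the residue field and the value group, holds for all tame valued fields, in any characteristic. In particular $\mathbb{F}_q((t^{\mathbb{Q}}))$ is inp-minimal. This proves one implication of a conjecture of Anscombe and Boissonneau. We disprove the other by exhibiting an inp-minimal perfect Henselian field with defect.
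\end{abstract}

\tableofcontents

\section*{Introduction}

The burden is the notion of dimension attached to $\NTP$ theories. For a Henselian valued field $\cK$ one would like to read it off the residue field $k$ and the value group $\Gamma$. In equicharacteristic $0$, Chernikov \cite{Che14} transferred $\NTP$ and finiteness of the burden, and Chernikov and Simon \cite{CS19} studied inp-minimality by way of the leading term structure $\RV$. Touchard \cite{Tou} then obtained the exact value
\begin{equation}\label{Formula}
\bdn(\cK)=\max_{n\geq 0}\left(\bdn(k^\star/{k^\star}^n)+\bdn(n\Gamma)\right)
\end{equation}
for the fields he calls \emph{benign}: Henselian fields of equicharacteristic $0$, algebraically closed valued fields and algebraically maximal Kaplansky fields.

In residue characteristic $p$, the residue field of a benign field has no extension of degree divisible by $p$. For infinite residue fields this is forced by NIP, and the NIP Henselian fields are classified in \cite{AJ24}. It is not forced by $\NTP$. What Chernikov, Kaplan and Simon \cite{CKS15} show is that an $\NTP$ field of characteristic $p$ satisfies the following condition.
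\begin{itemize}
\item[$\Fp$] For every $n$, there is a finite bound on the number of cyclic extensions of degree $p$ of an extension of degree $n$.
\end{itemize}
Kuhlmann \cite{Kuh22} and Boissonneau \cite{Boi24} drew valuation-theoretic consequences from this. In the other direction, transfer in positive characteristic was known for separably algebraically maximal Kaplansky fields (see \cite{AB26}). Anscombe and Boissonneau conjecture that a Henselian valued field of positive characteristic is $\NTP$ if and only if it is tame with $\NTP$ residue field \cite[Conjecture 5.4]{AB26}. They prove that an additive fragment of the theory of $\mathbb{F}_q((t^{\mathbb{Q}}))$ is $\NTP$, and leave the full theory of this field open.

The aim of this paper is to treat all Henselian valued fields of positive characteristic, and all tame fields. Section \ref{SecPrelim} contains preliminaries. In Section \ref{SecEmbedding} we prove an embedding lemma which describes types in terms of $\RV$ and of the action of the absolute Galois group. Section \ref{SecBurden} contains the main theorems. In the first, $\RV$ carries its induced structure.

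\begin{thmA}
Let $\cK$ be a non-trivially valued Henselian field of characteristic $p>0$, in a countable language. Then
\[
\bdn(\cK)=\begin{cases}
\bdn(\RV)&\text{if $K$ satisfies $\Fp$ and is perfect,}\\
\max(\aleph_0,\bdn(\RV))&\text{if $K$ satisfies $\Fp$ and is imperfect,}\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{thmA}

The equality $\bdn(\cK)=\bdn(\RV)$ also holds for Henselian semitame fields of mixed characteristic satisfying $\Fp$ (Theorem \ref{ThmRV}). We identify the induced structure on $\RV$ in two cases. The first contains all benign fields.

\begin{thmB}
Formula \eqref{Formula} holds for every tame valued field.
\end{thmB}

\begin{thmC}
Let $\cK$ be a bounded, perfect, Henselian, non-trivially valued field of characteristic $p$, or a bounded Henselian semitame field of mixed characteristic. Then $\bdn(\cK)=\max(\bdn(k),1)$.
\end{thmC}

Theorem \ref{ThmTame} proves the `if' part of the conjecture, and we extend this part to separably tame fields. Theorem \ref{ThmBounded} refutes the `only if' part, even for perfect fields (Example \ref{ExDefect}). One might try to repair the conjecture by replacing tameness with $\Fp$. Appendix \ref{Appendix} shows that this fails too, so $\RV$ cannot be replaced by $k$ and $\Gamma$ in Theorem \ref{ThmCharp}. In mixed characteristic we do not treat fields which are not semitame, and we do not discuss whether $\Fp$ is necessary in the presence of defect. For those fields one still has the reduction to the higher leading term structures in \cite{Tou}.

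Let us describe the method and its sources. The proofs in \cite{CS19,Tou} rest on quantifier elimination relative to $\RV$. In our setting the type of an element contains a further piece of information, a Galois cocycle with values in a pro-$p$ group. We show that a cocycle is realised as soon as it respects the ramification groups of all coarsenings of the valuation. Under $\Fp$ a formula sees only finitely many cocycles, and counting them gives a measure which prevents a row of an inp-pattern from being inconsistent.

The embedding lemma is modelled on that for PAC fields \cite{JK75}, and the measure on that for pseudofinite fields \cite{CDM92}. We use Kuhlmann's structure theorems for valued function fields, but only over algebraically closed fields. Our descent from there is a non-commutative analogue of the Coates--Greenberg vanishing theorem for formal groups \cite{CG96}. The use of the coarsening $\cO[1/\delta]$ together with Frobenius comes from Jahnke and Kartas \cite{JK25}, who prove Ax--Kochen--Ershov principles relative to $\cO/\delta$; see also \cite{JS26}. Our treatment of immediate extensions is related to the relative approximation degree of \cite{KV14}; for recent work on Henselian rationality see \cite{DG26,DL26}. The use of the two ends of each row of a pattern comes from \cite{CS19,Tou}.

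\section{Preliminaries}\label{SecPrelim}

\subsection{On pure model theory}

We work in monster models, chosen so that every interpretable structure is sufficiently saturated and strongly homogeneous. An \emph{inp-pattern of depth $\lambda$} in the variable $x$ consists of formulas $\phi_i(x,y_i)$, integers $k_i$ and parameters $a_{i,j}$, for $i<\lambda$ and $j<\omega$. Each row $\{\phi_i(x,a_{i,j})\}_j$ is required to be $k_i$-inconsistent, and each path $\{\phi_i(x,a_{i,f(i)})\}_i$ to be consistent. The \emph{burden} of a sort is the supremum of the depths of the patterns in one variable of that sort.

One may always assume that the rows are mutually indiscernible and indexed by any given infinite linear order. A theory is $\NTP$ if and only if its burden is not $\infty$. In a countable language, this holds if and only if there is no pattern of depth $\aleph_1$, even in countably many variables. See \cite{Che14} for all this, and for the next lemma.

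\begin{lemma}\label{LemRow}
Let $(a_{i,j})_{j\in\mathbb{Z}}$, for $i<\lambda$, be mutually indiscernible over $C$. Let $b$ be a tuple, and assume that there is no inp-pattern of depth $\lambda$ in the variables of $b$. Then there are $i<\lambda$ and $b'\equiv_{Ca_{i,0}}b$ such that the $i$th row is indiscernible over $Cb'$.
\end{lemma}

\begin{proof}
Put $p_i(x,a_{i,0})=\tp(b/Ca_{i,0})$. If $\bigcup_jp_i(x,a_{i,j})$ were inconsistent for every $i$, compactness and indiscernibility would give a pattern of depth $\lambda$. So one of these unions is consistent, and we conclude by Ramsey's theorem and compactness.
\end{proof}

Condition $\Fp$ is preserved under elementary equivalence. For a monster model it says that each finite extension has finitely many cyclic extensions of degree $p$. As finite extensions are interpretable, \cite[Theorem 3.1]{CKS15} gives:

\begin{fact}\label{FactCKS}
An $\NTP$ field of characteristic $p$ satisfies $\Fp$.
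\end{fact}

\subsection{On valued fields}

The leading term structure of a valued field $E$ is the group $\RV(E)=E^\star/(1+\m_E)$. It lies in an exact sequence $1\to k_E^\star\to\RV(E)\to\Gamma_E\to 0$, where $k_E$ is a field and $\Gamma_E$ an ordered group, and embeddings must respect these data. We put $\rv(0)=0$. An \emph{$\RV$-enrichment} of $\cK$ adds relations on $\RV=\RV(K)$. A \emph{$\{k\}$-$\{\Gamma\}$-enrichment} adds relations on $k$ and relations on $\Gamma$. We write $\bdn(\RV)$ for the burden of the sort $\RV$ in $\cK$.

\begin{fact}[{\cite[Theorem 2.2]{Tou}}]\label{FactTou}
A $\{k\}$-$\{\Gamma\}$-enrichment of $1\to k^\star\to\RV\to\Gamma\to 0$, taken as a structure on its own, has burden $\max_{n\geq0}(\bdn(k^\star/{k^\star}^n)+\bdn(n\Gamma))$.
\end{fact}

\paragraph{Ramification groups.}
Let $K$ be Henselian of residue characteristic $p>0$, with algebraic closure $\Kt$, and let $G=\Aut(\Kt/K)$. From now on $\cO$ and $\m$ denote the valuation ring of $\Kt$ and its maximal ideal, and $\p,\q$ denote prime ideals of $\cO$. The ramification group of the coarsening $\cO_\p$ is
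\[G_\p=\{\sigma\in G\mid \sigma x/x-1\in\p\text{ for all }x\in\Kt^\star\}.\]
We use the following standard facts \cite[Chapter 5]{EP05}. The group $G_\p$ is closed and normal. It is pro-$p$, and it is trivial if $\cO/\p$ has characteristic $0$. It maps onto the corresponding ramification group of each Galois subextension. The natural map $G/G_\m\to\Aut(\RV(\Kt)/\RV(K))$ is an isomorphism. The field $K$ is \emph{tame} if it is perfect and $G_\m=1$. Henselian fields of residue characteristic $0$ are also called tame.

Let $N$ be an open normal subgroup of $G$. The groups $NG_\p$ form a finite chain, starting with $N$. For each member $S$ of this chain there is a least prime $\p_S$ with $NG_{\p_S}=S$. This follows by compactness, since $\p\mapsto G_\p$ commutes with intersections.

Let $L\subseteq L'$ be finite extensions of $K$, with $L'/L$ Galois and $L'$ fixed by $G_\p$. The maps $u\mapsto\sigma u/u\bmod\p$, for $\sigma\in\Aut(L'/L)$, are then distinct characters of $L'^\star$. By \emph{Dedekind's lemma} they are linearly independent over $\cO/\p$.

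\paragraph{Semitame fields.}
We say that a non-trivially valued field $K$ of residue characteristic $p$ is \emph{perfect semitame} if $\Gamma$ is $p$-divisible and Frobenius is surjective on $\cO_K/p\cO_K$. In characteristic $p$ this just means that $K$ is perfect. In mixed characteristic it means semitame in the sense of \cite{KR23}. The class is elementary, contains the non-trivially valued tame fields of residue characteristic $p$, and is closed under algebraic extensions \cite[Theorems 1.2 and 1.5]{KR23}.

\begin{lemma}\label{LemTrace}
Let $K$ be Henselian and perfect semitame. Let $L\subseteq L'$ be finite extensions of $K$, with $L'/L$ Galois of $p$-power degree. Let $0\neq\delta\in\m$, and let $\q$ be the largest prime not containing $\delta$. If $G_\q$ fixes $L'$, then there is $u\in L'$ with $\Tr_{L'/L}(u)=1$ and $\val(u)\geq-\val(\delta)/2$.
\end{lemma}

\begin{proof}
Call $-\val(u)$ the size of an element $u$ of trace $1$. Suppose that $u$ has size $\gamma<\val(p)$. Choose $y\in L'$ with $\val(y^p-u)\geq\val(p)-\gamma>0$. Then $\Tr(y)^p\equiv\Tr(y^p)\equiv1$ modulo $\m$, so $y/\Tr(y)$ has trace $1$ and size $\gamma/p$. This step can be repeated.

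By Dedekind's lemma there is $x\in L'^\star$ with $\Tr(x)/x\notin\q$. Then $x/\Tr(x)$ lies in $\cO_\q=\cO[1/\delta]$, so its size is at most $n\val(\delta)$ for some $n$. If $n\val(\delta)<\val(p)$, we conclude by the first paragraph.

Otherwise $K$ has characteristic $0$, and it is enough to reach size at most $\val(p)/m$ for every $m$. By transitivity of the trace and the first paragraph, it suffices to reach size less than $\val(p)$ in an arbitrary cyclic extension $L'/L$ of degree $p$ of a finite extension of $K$. We may assume that $L$ contains the $p$th roots of unity, as they generate an extension of degree prime to $p$. Then $L'=L(\eta)$ with $\eta^p\in L$. Since $L$ has $p$-divisible value group and perfect residue field, we can take $\eta\in1+\m$. The element $(1-\eta)^{p-1}/p$ has trace $1$ and size less than $\val(p)$.
\end{proof}

\paragraph{Function fields.}
The next fact combines Henselian rationality \cite{Kuh19} with \cite[Theorem 3.4]{KK05}. Both theorems are recalled in \cite[Section 1]{Kuh16}.

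\begin{fact}\label{FactKuhlmann}
Let $E$ be the henselisation of a valued function field in one variable over an algebraically closed field $F$. There is $z\in E$ such that one of the following holds:
\begin{enumerate}
\item $\rv(z)\notin\RV(F)$, and $E$ is a finite unramified extension of $F(z)^h$;
\item $E/F$ is immediate and $E=F(z)^h$.
\end{enumerate}
\end{fact}

\paragraph{Henselian series.}
Let $F$ be an algebraically closed valued field. We write $\cO_F\langle T\rangle$ for the henselisation of $\cO_F[T]$ at $(\m_F,T)$, and $\n$ for its maximal ideal; see \cite{Ray70} for the properties used here. A local homomorphism from $\cO_F$ to a Henselian local ring $A$ extends uniquely to a local homomorphism on $\cO_F\langle T\rangle$ sending $T$ to any given element of the maximal ideal of $A$. In particular one can substitute elements of $\n$ for $T$.

The ring $\cO_F\langle T\rangle$ is a domain, and its reduction modulo $\m_F$ is a discrete valuation ring contained in $k_F[[T]]$. An element is \emph{primitive} if its reduction is non-zero, and a \emph{coordinate} if its reduction is a uniformiser. If $f$ is a coordinate, then $T\mapsto f$ is an automorphism, by the Jacobian criterion. Hence $\cO_F\langle T\rangle/(f)=\cO_F$. We need the following form of Weierstrass preparation.

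\begin{lemma}\label{LemW}
Every non-zero $f\in\cO_F\langle T\rangle$ is the product of a unit, a constant in $\cO_F$, and finitely many factors $T-\alpha$ with $\alpha\in\m_F$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is primitive. The quotient by $f$ is the henselisation of a quasi-finite $\cO_F$-algebra, so it is finite over the Henselian ring $\cO_F$. Thus $f$ divides a monic polynomial. Each linear factor of this polynomial is a unit or a prime element $T-\alpha$ with $\alpha\in\m_F$, so $f$ has the required form.

The localisation of $\cO_F\langle T\rangle$ at the prime generated by $\m_F$ is a local ind-\'etale extension of the Gauss valuation ring. It is therefore a valuation ring with value group $\Gamma_F$. So in general $ff_2=cf_1$, with $c\in\cO_F$ and $f_1,f_2$ primitive. The prime factors $T-\alpha$ of $f_2$ do not divide $c$, so they cancel against factors of $f_1$.
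\end{proof}

\section{An embedding lemma for semitame fields}\label{SecEmbedding}

In this section $\cK$ is a Henselian perfect semitame monster model, possibly $\RV$-enriched. Condition $\Fp$ is not assumed. We write $R=\cO\langle t\rangle$.

\subsection{Fixed points in a disc}

\begin{proposition}\label{PropFixed}
Let $G$ act on $R$ by ring automorphisms extending its action on $\cO$, in such a way that $t$ has open stabiliser. Assume that
\begin{equation}\label{Star}
\sigma t-t\in\p R\qquad\text{for all $\p$ and all $\sigma\in G_\p$.}
\end{equation}
Then there is a $G$-equivariant homomorphism of $\cO$-algebras $R\to\cO$.
\end{proposition}

\begin{proof}
The action preserves each ideal $\p R$ and the set of coordinates. Let $N$ be an open normal subgroup fixing $t$. We show by induction that each member $S$ of the chain $(NG_\p)_\p$ fixes a coordinate satisfying \eqref{Star}.

Let $S'$ be the predecessor of $S$, and let $t$ now denote such a coordinate for $S'$. As $S=G_{\p_S}N$, there is a non-zero $\delta\in\p_S$ with $\sigma t-t\in\delta R$ for all $\sigma\in S$. The largest prime $\q$ not containing $\delta$ is smaller than $\p_S$, so $G_\q\subseteq S'$. Lemma \ref{LemTrace} gives $u\in\Kt^{S'}$ with $\sum_{\sigma\in S/S'}\sigma u=1$ and $u\delta\in\p_S$. The element $t'=\sum_{\sigma\in S/S'}\sigma(ut)$ of $R\otimes\Kt$ is fixed by $S$, and
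\[t'-t=\sum_{\sigma\in S/S'}\sigma(u)(\sigma t-t)\in\p_SR.\]
So $t'$ is a coordinate, and it satisfies \eqref{Star} for $\p\supseteq\p_S$. It also does for smaller $\p$, since then $G_\p\subseteq S'$.

We may thus assume that $t$ is fixed by an open normal subgroup $S\supseteq G_\m$. For $\sigma\in G/S$, let $\lambda_\sigma\neq0$ be the coefficient of $t$ in the reduction of $\sigma t$. By Dedekind's lemma there is a non-zero $u\in\Kt^S$ with $\sum_\sigma\res(\sigma u/u)\lambda_\sigma\neq0$. Then $t'=\sum_{\sigma\in G/S}(\sigma u/u)\sigma t$ is a coordinate, and $ut'$ is fixed by $G$. The ideal $t'R$ is therefore $G$-invariant, and we take the map $R\to R/t'R=\cO$.
\end{proof}

\subsection{Equivariant embeddings}

A subfield of $\Kt$ is \emph{$G$-closed} if it is small, algebraically closed and preserved by $G$.

\begin{definition}
Let $F$ be $G$-closed. An \emph{admissible extension} of $F$ is a small Henselian valued field $E\supseteq F$ together with:
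\begin{itemize}
\item an action of $G$ on the valued field $E$, with open stabilisers, extending the action on $F$;
\item an equivariant embedding $\RV(E)\to\RV(\Kt)$ over $\RV(F)$, which we treat as an inclusion.
\end{itemize}
We require that $\sigma e/e-1\in\p$ for all $\p$, all $\sigma\in G_\p$ and all $e\in E^\star$. Here, for $e\in E$, we write $e\in\p$ to mean $\val(e)\in\val(\p)$.
\end{definition}

\begin{theorem}\label{ThmEmbedding}
Let $E$ be an admissible extension of transcendence degree $1$ of a $G$-closed field $F$. There is a $G$-equivariant $F$-embedding $\iota:E\to\Kt$ with $\rv(\iota e)=\rv(e)$ for all $e\in E$.
\end{theorem}

\begin{proof}
Each $e\in E$ is fixed by the absolute Galois group of a finite Galois extension $L_e$ of $K$. We look for $\iota(e)$ in $L_e$, and describe it by its coordinates in a basis over $K$. The requirements on $\iota$ then form a small set of formulas with parameters in $K$. By saturation, it suffices to treat a finite $G$-invariant set $\Sigma\subseteq E^\star$. That is, we need an equivariant $F$-algebra homomorphism to $\Kt$, defined on a $G$-invariant subalgebra containing $\Sigma$, and preserving $\rv$ on $\Sigma$. We may assume that $\Sigma\not\subseteq F$ and $E=F(\Sigma)^h$. Let $z$ be given by Fact \ref{FactKuhlmann}.

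\medskip
\noindent\textbf{Case 1:} $\rv(z)\notin\RV(F)$.
Choose $z_0\in\Kt$ with $\rv(z_0)=\rv(z)$. For $a\in F$ there is no cancellation in $z-a$, so $\rv(z_0-a)=\rv(z-a)$ and $\val(z_0-a)\leq\val(z_0)$. Hence $z\mapsto z_0(1+t)$ defines an $F$-algebra homomorphism $j:F(z)\to R\otimes\Kt$ such that
\begin{equation}\label{Good}
j(e)\in c(1+\n)\qquad\text{whenever $c\in\Kt^\star$ and $\rv(c)=\rv(e)$.}
\end{equation}
Indeed, this holds for linear polynomials. In particular $j$ restricts to a local homomorphism $\cO_{F(z)}\to R$. The ring $R$ is Henselian, and $\cO_E$ is finite \'etale over $\cO_{F(z)^h}$. So $j$ has a unique extension to $E$ which maps $\cO_E$ locally to $R$ and induces the given inclusion of residue fields. Property \eqref{Good} persists, because $E$ and $F(z)$ have the same value group.

For $\sigma\in G$, extend $\sigma$ from $\cO$ to a local endomorphism of $R$ by
\[\sigma t=j(\sigma z)/\sigma z_0-1\in\n.\]
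The maps $\sigma\circ j$ and $j\circ\sigma$ agree on $F(z)$ and on residue fields, so they are equal by the same uniqueness. It follows that we have defined an action of $G$ on $R$ for which $j$ is equivariant. The stabiliser of $t$ is open. For $\sigma\in G_\p$, both $j(\sigma z/z)$ and $\sigma z_0/z_0$ lie in $1+\p R$, which gives \eqref{Star}. Composing $j$ with the homomorphism of Proposition \ref{PropFixed} gives the required map.

\medskip
\noindent\textbf{Case 2:} $E=F(z)^h$ is immediate over $F$.
A \emph{disc} is a pair $d=(a,c)\in F\times F^\star$ with $\val(z-a)>\val(c)$. Put $t_d=(z-a)/c$, and let $R_d$ be the image of $\cO_F\langle T\rangle$ in $\cO_E$ under $T\mapsto t_d$. This map is injective by Lemma \ref{LemW}. A disc $d'=(a',c')$ is \emph{smaller} than $d$ if $\val(c')>\val(c)$. In that case $t_d=\alpha+\epsilon t_{d'}$ with $\alpha\in\m_F$ and $\epsilon=c'/c$, so $R_d\subseteq R_{d'}$.

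The set $\val(z-F)$ has no maximum. So for each $b\in F$ and all small enough $d$, the element $z-b$ is a constant times a unit of $R_d$. The union of the $R_d$ therefore contains $\cO_{F(z)}$. Being Henselian, it equals $\cO_E$. Thus for $d$ small enough, every $e\in\Sigma$ is a constant times an element of $R_d$ with residue $1$.

The extension $E/F(z)$ is separable, so we may put $\lambda_\sigma=\mathrm{d}(\sigma z)/\mathrm{d}z\in E$. The chain rule gives $\lambda_{\sigma\tau}=\sigma(\lambda_\tau)\lambda_\sigma$, and $\lambda_\sigma$ depends only on $\sigma z$. Hence $\sigma\mapsto\val(\lambda_\sigma)$ is a homomorphism with finite image, and $\lambda_\sigma$ is a unit. By admissibility, $\sigma\mapsto\lambda_\sigma\bmod\p$ is a continuous homomorphism on $G_\p$. If $G_\p\neq1$, it goes from a pro-$p$ group to the units of a domain of characteristic $p$. So
\begin{equation}\label{Slope}
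\lambda_\sigma\equiv1\pmod\p\qquad\text{for }\sigma\in G_\p.
\end{equation}

\begin{claim}\label{Claim1}
If $d=(a,c)$ is small enough, then $\sigma z\in F+cR_d$ for all $\sigma\in G$.
\end{claim}

As $z$ has finitely many conjugates, we may fix $\sigma$. Take any disc $d_0$. The rings $\sigma R_{d}$ also exhaust $\cO_E$, so $t_{d_0}=\phi(\sigma t_{d_1})$ for some disc $d_1$ and some $\phi\in\cO_F\langle T\rangle$. For all small enough $d$ we have $\sigma t_{d_1}=\psi(t_d)$ with $\psi\in\n$, and $t_{d_0}=\alpha+\epsilon t_d$. Then $\phi\circ\psi=\alpha+\epsilon T$. By Lemma \ref{LemW} we can write
\[\psi=\psi(0)+\epsilon_1\psi_1,\qquad\phi(\psi(0)+\epsilon_1T)=\alpha+\epsilon_2\phi_1,\]
where $\epsilon_1,\epsilon_2\in\cO_F$, and $\psi_1,\phi_1$ are primitive and vanish at $0$. The composite $\phi_1\circ\psi_1$ is primitive and equals $(\epsilon/\epsilon_2)T$. Comparing orders of vanishing in $k_F[[T]]$ shows that $\psi_1$ is a coordinate. Now $\sigma z=b+c'\psi_1(t_d)$ for some $b,c'\in F$, so $\lambda_\sigma=(c'/c)\psi_1'(t_d)$. Since $\lambda_\sigma$ and $\psi_1'(t_d)$ are units, $\val(c')=\val(c)$. This proves the claim.

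For such $d$, the element $\sigma t_d$ lies in $F+R_d$ and has positive value. So it lies in the maximal ideal of $R_d$, and $G$ acts on $R_d$. We write $\p R_d$ for $(\p\cap F)R_d$.

\begin{claim}\label{Claim2}
If $d$ is small enough, then $\sigma t_d-t_d\in\p R_d$ for all $\p$ and all $\sigma\in G_\p$.
\end{claim}

We have
\[\sigma t_d-t_d=\frac{\sigma z-z}{\sigma c}+\left(\frac{c}{\sigma c}-1\right)t_d+\frac{a-\sigma a}{\sigma c}.\]
For $\sigma\in G_\p$, both $\sigma t_d-t_d$ and $c/\sigma c-1$ lie in $\p$. So the conclusion is equivalent to
\begin{equation}\label{Lip}
\sigma z-z\in F+c\,\p R_d.
\end{equation}
Let $N$ be an open normal subgroup fixing $z$. It suffices to prove \eqref{Lip} for the finitely many primes $\p_S$ attached to $N$, and for the finitely many conjugates of $z$. So we may fix $\p$ and $\sigma$. Fix also a disc $d_0=(a_0,c_0)$ such that Claim \ref{Claim1} holds for $d_0$ and all smaller discs.

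Suppose first that $t_{d_0}-\alpha\notin\p$ for all $\alpha\in F$. The same then holds for every smaller disc $d$. By Lemma \ref{LemW}, an element of $R_d$ lying in $\p$ belongs to $\p R_d$. This applies to $\sigma t_d-t_d$.

Suppose now that $t_{d_0}-\alpha\in\p$ for some $\alpha\in F$. As $\p$ is prime, for all small enough $d$ we have $t_{d_0}=\alpha_d+\epsilon t_d$ with $\epsilon=c/c_0\in\p$. Write $\sigma z=b+c_0\phi(t_{d_0})$ with $b\in F$ and $\phi\in\cO_F\langle T\rangle$. Taylor expansion at $\alpha_d$ gives
\[\sigma z\in F+c\left(\phi'(\alpha_d)t_d+\epsilon R_d\right).\]
Moreover $\phi'(\alpha_d)\equiv\phi'(t_{d_0})=\lambda_\sigma\equiv1$ modulo $\p$, by \eqref{Slope}. As $z=a+ct_d$, we obtain \eqref{Lip}, and the claim is proved.

Choose $d$ small enough for both claims and for $\Sigma$. Map $R_d$ to $R$ by $t_d\mapsto t$. Extend each $\sigma\in G$ from $\cO$ to $R$ by sending $t$ to the image of $\sigma t_d$. This is an action which makes $R_d\to R$ equivariant and satisfies \eqref{Star}. Proposition \ref{PropFixed} gives an equivariant local homomorphism $R_d\to\cO$. Its extension to $R_d\otimes F$ preserves $\rv$ on $\Sigma$.
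\end{proof}

\subsection{Types}

A \emph{symmetry} is a pair $(\rho,\theta)$, where $\rho$ is an automorphism of $\RV(\Kt)$ restricting to an automorphism of the enriched structure $\RV(K)$, and $\theta$ is an automorphism of the profinite group $G$. We require that $\rho\sigma=\theta(\sigma)\rho$ for all $\sigma\in G$, and that $\theta(G_\p)=G_{\rho\p}$ for all $\p$. Here $\rho$ acts on primes through its action on values.

\begin{proposition}\label{PropTypes}
Let $(\rho,\theta)$ be a symmetry. Let $f:F\to F'$ be an isomorphism between $G$-closed fields, such that $\rv\circ f=\rho\circ\rv$ and $f\sigma=\theta(\sigma)f$ for all $\sigma\in G$. Then the union of $f|_{F\cap K}$ and $\rho|_{\RV(K)}$ is elementary in $\cK$.
\end{proposition}

\begin{proof}
As $K=\Kt^G$, the map $f$ sends $F\cap K$ onto $F'\cap K$, and the union preserves atomic formulas. Let $x\in K\setminus F$, and let $E$ be the algebraic closure of $F(x)$. Through $f$, $\theta$ and $\rho$, the field $E$ becomes an admissible extension of $F'$. By Theorem \ref{ThmEmbedding}, $f$ extends to a map on $E$ with the same properties. The situation is symmetric, so these maps form a back-and-forth system.
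\end{proof}

\section{Burden of Henselian valued fields}\label{SecBurden}

Until Subsection \ref{SubImperfect} we keep the notation of Section \ref{SecEmbedding}.

\subsection{Reduction to $\RV$}

By an automorphism of $(\Kt,\cK)$ we mean an automorphism of $\Kt$ which restricts to an automorphism of $\cK$. It necessarily preserves the valuation ring.

\begin{proposition}\label{PropMeasure}
Assume $\Fp$. Let $F$ be $G$-closed, let $c\in K\setminus F$, and put
\[B=\{x\in K\mid\rv(x-a)=\rv(c-a)\text{ for all }a\in F\}.\]
There is a finitely additive probability measure $\mu$ on the $(F\cap K)$-definable subsets of $K$ such that $\mu(X)>0$ whenever $c\in X$. It is invariant under the automorphisms of $(\Kt,\cK)$ preserving $F$ and $B$.
\end{proposition}

\begin{proof}
Let $E\subseteq\Kt$ be the algebraic closure of $F(c)$. Let $\Pi$ be the group of automorphisms of the valued field $E$ which fix $F(c)$ and $\RV(E)$. It is the ramification group of $F(c)^h$, so it is pro-$p$. Put
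\[\Pi_\p=\{\pi\in\Pi\mid\pi e/e-1\in\p\text{ for all }e\in E^\star\}.\]
Let $Z$ be the set of actions of $G$ on $E$ which agree with the natural one on $F(c)$ and on $\RV(E)$, and which make $E$ admissible. These are the actions $\sigma\mapsto\xi(\sigma)\sigma$, where $\xi:G\to\Pi$ is a continuous cocycle with $\xi(G_\p)\subseteq\Pi_\p$ for all $\p$.

Let $U$ range over the open normal subgroups of $\Pi$ which are normalised by $G$. They form a basis of neighbourhoods of $1$, because $E$ is algebraic over $(F\cap K)(c)$. Let $Z_U$ be the set of continuous cocycles $\xi:G\to\Pi/U$ with $\xi(G_\p)\subseteq\Pi_\p U/U$ for all $\p$. Then $Z=\varprojlim Z_U$.

\begin{claim}\label{Claim3}
Each $Z_U$ is finite, and $Z\to Z_U$ is surjective.
\end{claim}

Let $G_1$ be an open normal subgroup of $G$ acting trivially on $\Pi/U$. By $\Fp$, the maximal pro-$p$ quotient of $G_1$ is finitely generated. So there are finitely many continuous homomorphisms $G_1\to\Pi/U$. A cocycle is determined by its restriction to $G_1$ and its values on coset representatives, so $Z_U$ is finite.

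An element $\xi\in Z_U$ makes the fixed field $E^U$ an admissible extension of $F$. Let $\iota:E^U\to\Kt$ be given by Theorem \ref{ThmEmbedding}, and extend it to a field embedding of $E$. This extension preserves the valuation, as $E^U$ is Henselian. It is also the identity on $\RV(E)$. Indeed, taking norms shows that each element of $\RV(E)$ has a $p$-power in $\RV(E^U)$, and $\RV(\Kt)$ has no $p$-torsion. Since $\iota(c)\in K$, the field $\iota(E)$ is $G$-closed. Pulling back its natural action gives an element of $Z$ above $\xi$. This proves the claim.

\begin{claim}\label{Claim4}
For $U'\subseteq U$, all fibres of $Z_{U'}\to Z_U$ have the same size.
\end{claim}

As $\Pi/U'$ is a $p$-group, we may insert the subgroups $[U,\Pi]U'$, $[[U,\Pi],\Pi]U'$, and so on. So we can assume that $U/U'$ is central in $\Pi/U'$. The fibres are non-empty by Claim \ref{Claim3}. Each is a torsor under the group of continuous cocycles $\eta:G\to U/U'$ with $\eta(G_\p)\subseteq\Pi_\p U'/U'$ for all $\p$. This group does not depend on the fibre, which proves the claim.

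\medskip
The uniform measures on the sets $Z_U$ therefore define a probability measure on $Z$. It is positive on non-empty open sets.

Given $\xi\in Z$, choose $\iota:E\to\Kt$ by Theorem \ref{ThmEmbedding}, and put $p_\xi=\tp(\iota(c)/F\cap K)$. This type does not depend on $\iota$, by Proposition \ref{PropTypes} for the trivial symmetry. The natural action gives the type of $c$.

The map $\xi\mapsto p_\xi$ is continuous. Otherwise there are $\xi$ and $\phi\in p_\xi$ such that every neighbourhood of $\xi$ contains some $\xi'$ with $\phi\notin p_{\xi'}$. Add the condition $\neg\phi(\iota(c))$ to the formulas describing an embedding $\iota$ for $\xi$, as in the proof of Theorem \ref{ThmEmbedding}. A finite part of this set concerns a single field $E^U$, so it is satisfied by an embedding for a suitable $\xi'$. By saturation the whole set is satisfied, a contradiction. We define $\mu(\phi)$ as the measure of the clopen set $\{\xi\mid\phi\in p_\xi\}$.

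For the invariance, it suffices to see that $\mu$ depends only on $F$ and $B$. Let $x\in B$. Then $c\mapsto x$ defines an isomorphism $F(c)\to F(x)$ which is the identity on $\RV$. An extension to the algebraic closures induces an automorphism of $\RV(E)$ over $\RV(F(c))$. After composing with an element of $\Aut(E/F(c)^h)$, we may assume that this automorphism is trivial. The resulting isomorphism identifies the groups $\Pi$, the sets of actions $Z$ and the types $p_\xi$ attached to $c$ and to $x$. The two natural actions differ by elements of $\Pi$, so they normalise the same subgroups $U$. Hence the two measures agree.
\end{proof}

\begin{theorem}\label{ThmRV}
Let $\cK$ be a Henselian perfect semitame field, possibly $\RV$-enriched, which satisfies $\Fp$. If there is an inp-pattern of depth $\lambda$ in one variable of $K$, then there is one in one variable of $\RV$. In particular $\bdn(\cK)=\bdn(\RV)$.
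\end{theorem}

\begin{proof}
Patterns in $\RV$ pull back to $K$, so the second statement follows from the first. Let $\{\phi_i(x,y_i),(a_{i,j})_j,k_i\}_{i<\lambda}$ be a pattern in $K$, with $\lambda\geq1$, and assume that there is none of depth $\lambda$ in $\RV$. We take the parameters in $K$, and the rows mutually indiscernible and indexed by $\omega+\mathbb{Z}+\omega^*$. Here $\omega^*$ is $\omega$ with the reverse order.

Call $\omega$ and $\omega^*$ the \emph{tails}. Let $T\subseteq\Kt$ be the algebraic closure of the field generated by the tails of all rows, and put $T_0=T\cap K$. The middle parts $(a_{i,j})_{j\in\mathbb{Z}}$ are mutually indiscernible over $T_0$. As $K$ and $T$ are linearly disjoint over $T_0$, an automorphism of $\cK$ over $T_0$ extends to an automorphism of $(\Kt,\cK)$ over $T$.

Let $c\in K$ realise the column indexed by $0\in\mathbb{Z}$. Then $c\notin T$, as otherwise $c$ would realise the middle part of every row. Consider
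\[\tilde B=\{x\in\Kt\mid\val(x-c)>\val(c-e)\text{ for all }e\in T\}.\]
It contains $c$ and is disjoint from $T$.

\begin{claim}\label{Claim5}
There is $i<\lambda$ such that, after moving $c$ by an automorphism over $Ta_{i,0}$, the following holds. Some automorphism $\tau$ of $(\Kt,\cK)$ over $T$ preserves $\tilde B$ and satisfies $\tau(a_{i,j})=a_{i,j+n}$ for all $j\in\mathbb{Z}$, for a fixed $n\geq1$.
\end{claim}

If $\val(c-T)$ has no maximum, then $\tilde B$ is an intersection of balls with centres and radii from $T$. Any $i$ and any shift over $T$ will do.

Otherwise, let $\val(c-e)$ be maximal and put $r=\rv(c-e)$. Then $r\notin\RV(T)$ and $\tilde B=\{x\mid\rv(x-e)=r\}$. Let $e_1,\ldots,e_m\in T$ be the conjugates of $e$ over $K$, and put $s=\rv(\prod_l(c-e_l))\in\RV(K)$. All $c-e_l$ have the same value, so $\val(e-e_l)\geq\val(r)$. If $\val(r)\notin\Gamma_T$, then $s=r^m$. If $\val(r)=\val(b)$ with $b\in T$, then $r/\rv(b)$ is a root of
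\[\prod_l\left(X+\res\frac{e-e_l}{b}\right)-\frac{s}{\rv(b)^m}.\]
In both cases $r$ has a finite orbit under the automorphisms fixing $T$ and $s$.

Apply Lemma \ref{LemRow} to $s$. After moving $c$, the middle part of some row $i$ is indiscernible over $T_0s$. So there is a shift of this part fixing $T$ and $s$, and some power of it fixes $r$. This proves the claim.

\medskip
From now on we only use that $\phi_i(c,a_{i,0})$ holds. Let $F$ be the algebraic closure of $T(a_{i,j}:j\in\mathbb{Z})$.

\begin{claim}\label{Claim6}
$F\cap\tilde B=\emptyset$.
\end{claim}

Suppose that $b_0\in F\cap\tilde B$. It is a root of a non-zero polynomial $g(X,\bar t,a_{i,J_0})$, where $g$ has integer coefficients, $\bar t$ is a finite tuple from the tails, and $J_0\subseteq\mathbb{Z}$ is a finite interval. Applying powers of $\tau$, we get translates $J_0<J_1<J_2$ and corresponding roots $b_0,b_1,b_2\in\tilde B$.

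Assume that $\val(b_1-b_2)\geq\val(b_0-b_1)$. Consider the part of row $i$ lying to the right of $J_1$ and to the left of the indices of $\omega^*$ used in $\bar t$. It is indiscernible over $\bar t\,a_{i,J_0}a_{i,J_1}$ in $\cK$. By quantifier elimination for algebraically closed valued fields, it is also indiscernible over this tuple in $\Kt$, and hence over $b_0,b_1$. It contains $J_2$, and also a block $J$ of the same length inside $\omega^*$. So the non-zero polynomial $g(X,\bar t,a_{i,J})$ has a root $b$ with $\val(b_1-b)\geq\val(b_0-b_1)$. Then $b\in T\cap\tilde B$, which is impossible. If $\val(b_1-b_2)<\val(b_0-b_1)$, we move $J_0$ into the left tail instead. This proves the claim.

\medskip
By Claim \ref{Claim6}, we have $c\notin F$, and $\tilde B\cap K$ is the set $B$ of Proposition \ref{PropMeasure}. The automorphism $\tau$ preserves $F$ and $B$. So the sets $\phi_i(K,a_{i,mn})$, for $m<\omega$, all have the same positive measure. But no point lies in $k_i$ of them, so the sum of their measures is at most $k_i-1$. This is a contradiction.
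\end{proof}

\subsection{Tame fields}

We now describe the structure induced on $\RV$ when all wild ramification comes from a small model.

\begin{proposition}\label{PropInduced}
Assume that $G_\m$ acts faithfully on $\tilde M_0$ for some small $M_0\prec\cK$. There is a family of $M_0$-definable convex subgroups of $\Gamma$, empty if $K$ is tame, with the following property. Every definable subset of $\RV^n$ is definable, with parameters from $\RV$, in the expansion $\RV^+$ of the enriched structure $\RV$ by these subgroups.
\end{proposition}

\begin{proof}
Let $N$ be the subgroup of $G$ fixing a finite Galois extension of $M_0$, and let $S'\subsetneq S$ be consecutive members of the chain $(NG_\p)_\p$. Let $\delta\in\m_K$ be non-zero. We claim that $\delta\in\p_S$ if and only if some $u\in\Kt^{S'}$ has trace $1$ to $\Kt^S$ and $\val(u)\geq-\val(\delta)$. One direction is Lemma \ref{LemTrace}. If $\delta\notin\p_S$, such a $u$ would lie in $\cO_{\p_S}$, and its trace would be congruent to $[S:S']u\equiv0$ modulo $\p_S$. So the convex subgroup of $\Gamma$ corresponding to $\p_S$ is $M_0$-definable. We take all these subgroups.

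Let $M\succ M_0$ be a small elementary substructure, and let $\rho$ be an automorphism of $\RV^+$ over $\RV(M)$. By homogeneity and compactness, it suffices to show that $\rho$ is elementary over $M$ in $\cK$.

We first extend $\rho$ to $\RV(\Kt)$, fixing $\RV(\tilde M)$. As $k/k_M$ is regular, $\rho|_k$ extends to an automorphism of $\tilde k$ over $\tilde k_M$. As $\Gamma/\Gamma_M$ is torsion-free, this automorphism, $\rho$ and the identity of $\RV(\tilde M)$ glue to a homomorphism on the subgroup generated by their domains. Since $\RV(\Kt)$ is divisible, it extends to an endomorphism of $\RV(\Kt)$. This is an automorphism, because it induces automorphisms of $\tilde k$ and of the ordered group $\Gamma\otimes\mathbb{Q}$.

By faithfulness and elementarity, $G_\m$ restricts isomorphically onto the ramification group of $M$. So $G$ is identified with the group of pairs
\[(\alpha,\beta)\in\Aut(\RV(\Kt)/\RV(K))\times\Aut(\tilde M/M)\]
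which agree on $\RV(\tilde M)$. Put $\theta(\alpha,\beta)=(\rho\alpha\rho^{-1},\beta)$. Then $\theta$ is the identity on $G_\m$. As $\rho$ preserves every $\p_S$, we have $NG_\p=NG_{\rho\p}$ for all $N$ as above. Faithfulness gives $G_\p=G_{\rho\p}$. Thus $(\rho,\theta)$ is a symmetry, and Proposition \ref{PropTypes} applies to the identity of $\tilde M$.
\end{proof}

In this situation $\bdn(\RV)=\bdn(\RV^+)$. Indeed, if the rows of a pattern are indiscernible over $M_0$, the sets in a given row are defined in $\RV^+$ by instances of a single formula.

\begin{theorem}\label{ThmTame}
Let $\cK$ be a tame valued field, possibly $\{k\}$-$\{\Gamma\}$-enriched. Then
\[\bdn(\cK)=\max_{n\geq 0}\left(\bdn(k^\star/{k^\star}^n)+\bdn(n\Gamma)\right).\]
\end{theorem}

\begin{proof}
This is clear for the trivial valuation, and it is proved in \cite{Tou} in residue characteristic $0$. So assume that the valuation is non-trivial and the residue characteristic is $p$. If $k$ does not satisfy $\Fp$, both sides are $\infty$ by Fact \ref{FactCKS}. Otherwise $K$ satisfies $\Fp$, since a cyclic extension of degree $p$ of a tame field is unramified. Now apply Theorem \ref{ThmRV}, Proposition \ref{PropInduced} and Fact \ref{FactTou}.
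\end{proof}

\begin{corollary}
An unenriched tame valued field is $\NTP$ if and only if its residue field is. If $\Gamma$ is $p$-divisible and $q$ is a power of $p$, then $\bdn(\mathbb{F}_q((t^\Gamma)))=\bdn(\Gamma)$. In particular $\mathbb{F}_q((t^{\mathbb{Q}}))$ is inp-minimal.
\end{corollary}

\begin{proof}
Ordered abelian groups are NIP \cite{GS84}, and these Hahn fields are tame.
\end{proof}

\subsection{Bounded fields and applications}

Recall that a field is \emph{bounded} if it has finitely many extensions of each degree.

\begin{theorem}\label{ThmBounded}
Let $\cK$ be an unenriched bounded Henselian perfect semitame field. Then $\bdn(\cK)=\max(\bdn(k),1)$.
\end{theorem}

\begin{proof}
A bounded field satisfies $\Fp$, and $G$ acts faithfully on the algebraic closure of any elementary substructure. By Theorem \ref{ThmRV}, Proposition \ref{PropInduced} and Fact \ref{FactTou}, formula \eqref{Formula} holds once $\Gamma$ is expanded by some convex subgroups.

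For $n\geq1$ the group $K^\star/{K^\star}^n$ is finite \cite[Proposition 2.3]{FJ16}, and hence so are $k^\star/{k^\star}^n$ and $\Gamma/n\Gamma$. Therefore $\Gamma$ is dp-minimal \cite{JSW17}. Convex subgroups are externally definable, so the expansion is still dp-minimal \cite{OU11}. Thus the term for $n=0$ in \eqref{Formula} is $\bdn(k)$, and every other term is $1$.
\end{proof}

\begin{example}\label{ExDefect}
Let $K_0=\mathbb{F}_p^{alg}((t))$ and let $\vartheta^p-\vartheta=1/t$. The extension $K_0(\vartheta)/K_0$ is wildly ramified, so some $\sigma$ in the ramification group of $K_0$ moves $\vartheta$. Let $K$ be the fixed field of $\sigma$ in $\tilde K_0$. It is perfect and Henselian, with value group $\mathbb{Q}$ and residue field $\mathbb{F}_p^{alg}$. Its absolute Galois group is procyclic, so $\cK$ is inp-minimal by Theorem \ref{ThmBounded}. But $K(\vartheta)/K$ is an immediate Galois extension of degree $p$. So $K$ is neither tame nor separably tame.
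\end{example}

\subsection{Imperfect fields}\label{SubImperfect}

Let $K_0$ be an imperfect, non-trivially valued Henselian field of characteristic $p$ satisfying $\Fp$, in a countable $\RV$-enrichment. By \cite{Kuh22}, it is dense in its perfect hull. Let $(\cK',\cK)$ be a monster model of the theory of the pair $(K_0^{\mathrm{perf}},K_0)$.

The following properties transfer to this pair. The field $K'$ is perfect and Henselian, and satisfies $\Fp$. The subfield $K$ is dense in $K'$, and contains every element of $K'$ which is separably algebraic over it. Every finite extension of $K'$ comes from a separable extension of $K$. So $K$ and $K'$ have the same $\RV$ and the same absolute Galois group $G$. Moreover $K^{\mathrm{sep}}$ is dense in $\tilde{K}'$, so $\RV(\tilde K')$ and the groups $G_\p$ can be computed in $K^{\mathrm{sep}}$.

If $[K:K^p]$ is finite, we name a $p$-basis of $K$. A subfield $A\subseteq K$ is \emph{closed} if it contains the named elements and $K/A$ is separable. The \emph{closed hull} of a set is the field obtained by closing it under the $\lambda$-functions. These give the coordinates of an element of $K^p(e)$ with respect to a finite $p$-independent tuple $e$. The closed hull is closed, and lies in the definable closure.

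\begin{lemma}\label{LemDescent}
Let $T\subseteq K$ be a small subfield, and let $b$ be a small tuple from $K'$ with $T(b)/T$ separable. Let $(A_j)_j$ be a small family of small subfields of $K$ containing $T$, each linearly disjoint from $T(b)$ over $T$.
\begin{enumerate}
\item There is a tuple $b'$ from $K$ which has, in $\cK'$, the same type as $b$ over each $A_j$. If $b$ is finite, one can have the same type over each $A_j\cup\RV$.
\item Suppose that each $A_j$ is closed, and that $A_j(b)$ is isomorphic over the named elements to a closed subfield of $K$. Then one can also arrange that each $A_j(b')$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness we may assume that $b$ is finite. Write $T(b)=T(u,d)$, with $u$ a separating transcendence basis and $d$ separable over $T(u)$. Choose $u'$ in $K$ very close to $u$ and algebraically independent over all the $A_j$. By Henselianity, the minimal polynomial of $d$, with $u'$ in place of $u$, has a simple root $d'\in K'$ close to $d$. Then $d'\in K$. The corresponding tuple $b'$ satisfies $A_j(b')\cong A_j(b)$. We can make it so close to $b$ that the entries of $b'-b$ have value greater than the value group of each $A_j(b)$.

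Let $w$ be the finest coarsening of the valuation which is trivial on $A_j(b)$. Then $b$ and $b'$ have the same $w$-residue, so $w$ is trivial on $A_j(b')$ too. The $w$-residue map sends the algebraic closures of $A_j(b)$ and $A_j(b')$ isomorphically onto the same field. This gives an isomorphism between them which fixes $A_j$, sends $b$ to $b'$, and commutes with $G$ and $\rv$. Apply Proposition \ref{PropTypes} with the trivial symmetry.

(2) If $[K:K^p]$ is finite, the named elements form a $p$-basis of $A_j(b)$, and hence of $A_j(b')$. So this field is closed. Otherwise, we must add to the conditions in (1) that $p$-independent tuples of $A_j(b)$ are sent to $p$-independent tuples of $K$. For a finite part of $b$, choose $u'$ above to be $p$-independent over the compositum of $K^p$ and the $A_j$. Then $K/A_j(u',d')$ is separable, so the added conditions are finitely satisfiable together with the others.
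\end{proof}

\begin{lemma}\label{LemElem}
An isomorphism between small closed subfields of $K$ which fixes the named elements and is elementary in $\cK'$ is elementary in $\cK$.
\end{lemma}

\begin{proof}
Let $f:A\to A'$ be such a map, and let $C\supseteq A$ be small and closed. Extend $f$ to a $\cK'$-elementary map $C\to K'$. Apply Lemma \ref{LemDescent} to an enumeration of the image, with $T=A_j=A'$. This extends $f$ to a map of the same kind defined on $C$. So these maps form a back-and-forth system.
\end{proof}

\begin{proposition}\label{PropImperfect}
The following are equivalent: (a) $\cK$ is $\NTP$; (b) the sort $\RV$ has burden different from $\infty$ in $\cK$; (c) $\cK'$ is $\NTP$.
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

Assume (b). An automorphism of $\cK$ extends to $\Kt$, and so induces a symmetry for $\cK'$. By Proposition \ref{PropTypes}, tuples from $K\cup\RV$ with the same type in $\cK$ have the same type in $\cK'$. By compactness, the trace of a $\cK'$-formula on $K$ and $\RV$ is definable in $\cK$. By Lemma \ref{LemDescent}(1) over $\mathbb{F}_p$, the parameters of a $\cK'$-definable subset of $\RV$ can be moved into $K$ without changing the formula or the set. So every pattern in $\RV$ for $\cK'$ is one for $\cK$. Theorem \ref{ThmRV} gives (c).

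Assume (c), and suppose that $\{\phi_i(x,y_i),(a_{i,j})_{j\in\mathbb{Z}},k_i\}_{i<\aleph_1}$ is a pattern in $\cK$. We take its rows mutually indiscernible in the pair. Let $c$ realise column $0$, and let $A$ be the closed hull of all the parameters. Choose a countable $(K_1,A_1)\prec(K,A)$ with $c\in K_1$, and let $b$ enumerate $K_1$. By elementarity, $K_1$ and $A$ are linearly disjoint over $A_1$, and a $p$-basis of $K_1$ over $A_1$ is $p$-independent over $K^pA$. Hence $A(b)$ is closed.

The field $A_1$ lies in the closed hull $T$ of countably many rows, which we discard. Then $T(b)$ and $A$ are linearly disjoint over $T$. Let $A_{i,j}$ be the closed hull of $T(a_{i,j})$, enumerated uniformly in $j$. These tuples form a mutually indiscernible array over $T$. The extension $A(b)/A_{i,0}(b)$ is separable by base change, so $A_{i,0}(b)$ is closed.

Apply Lemma \ref{LemRow} in $\cK'$. We get $i$ and $b^*$ such that $(b^*,A_{i,j})$ has the same $\cK'$-type as $(b,A_{i,0})$ for all $j$. By Lemma \ref{LemDescent}, we may replace $b^*$ by a tuple $b'$ from $K$ with all $A_{i,j}(b')$ closed. By Lemma \ref{LemElem}, the isomorphisms $A_{i,0}(b)\to A_{i,j}(b')$ are elementary in $\cK$. So the entry of $b'$ corresponding to $c$ realises the whole row $i$, a contradiction.
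\end{proof}

\begin{theorem}\label{ThmCharp}
Let $\cK$ be a non-trivially valued Henselian field of characteristic $p>0$, in a countable $\RV$-enrichment. If $K$ does not satisfy $\Fp$, then $\bdn(\cK)=\infty$. If it does, then $\bdn(\cK)=\bdn(\RV)$ for $K$ perfect, and $\bdn(\cK)=\max(\aleph_0,\bdn(\RV))$ for $K$ imperfect.
\end{theorem}

\begin{proof}
The first two cases are Fact \ref{FactCKS} and Theorem \ref{ThmRV}. An imperfect field has burden at least $\aleph_0$ \cite[Section 1.1]{Tou}, and a countable $\NTP$ theory has burden at most $\aleph_0$. So the last case follows from Proposition \ref{PropImperfect}.
\end{proof}

\begin{corollary}
An unenriched separably tame valued field is $\NTP$ if and only if its residue field is.
\end{corollary}

\begin{proof}
By Theorem \ref{ThmTame} we may assume that $K$ is imperfect and non-trivially valued. Suppose that $k$ is $\NTP$. As in the proof of that theorem, $K$ satisfies $\Fp$. Its perfect hull is tame, with the same residue field and value group, and so it is $\NTP$. Apply Proposition \ref{PropImperfect}. The converse is clear.
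\end{proof}

\appendix

\section{More on the defect}\label{Appendix}

When the field is unbounded, defect extensions can put arbitrary structure on the value group.

\begin{proposition}
For every odd prime $p$, there is an unenriched perfect Henselian valued field of characteristic $p$ which satisfies $\Fp$, has algebraically closed residue field, and has $\TP$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the set of finite partial functions from $\omega$ to $\omega$, viewed as subsets of $\omega^2$. Let $K_1$ be the henselisation of $\mathbb{F}_p^{alg}(t_i:i\in\omega^2\sqcup\Phi)$, where the $\val(t_i)$ are rationally independent positive reals. By the Schur--Zassenhaus theorem, its absolute Galois group is $P\rtimes H$, where $P$ is the ramification group and $H$ is abelian of order prime to $p$. Put
\[\Lambda=\{t_bt_f\mid f\in\Phi,\ b\in f\}.\]
For $s\in\Lambda$, let $\chi_s:H\to\{\pm1\}$ be the character given by $\sqrt s$. These characters are distinct.

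The polynomial $X^p-X-1/\sqrt s$ defines a wildly ramified extension of $K_1(\sqrt s)$, and hence an $H$-equivariant surjection $P\to\mathbb{F}_p(\chi_s)$. By coprime action, some $y\in P$ centralised by $\ker\chi_s$ has non-zero image. Choose $h\in H\setminus\ker\chi_s$ and put $x_s=y^{-1}y^h$. Then $x_s$ has non-zero image, and $x_s^g=x_s^{\chi_s(g)}$ for all $g\in H$.

Let $P'$ be the closed subgroup generated by the $x_s$, and let $K\subseteq\tilde K_1$ be the fixed field of $G=P'\rtimes H$. It is perfect and Henselian with residue field $\mathbb{F}_p^{alg}$. The $t_i$ form a basis of $K^\star/{K^\star}^2$.

Let $V$ be a simple finite $\mathbb{F}_p[G]$-module. Then $P'$ acts trivially on $V$, and $H^1(G,V)=\Hom_H(P',V)$. Such a homomorphism is determined by the images of the $x_s$, which lie in the $\chi_s$-eigenspaces. So $\dim H^1(G,V)\leq\dim V$. By d\'evissage and Shapiro's lemma, $\dim H^1(L,\mathbb{F}_p)\leq[L:K]$ for every finite extension $L$ of $K$. This gives $\Fp$.

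The same computation shows that, for a quadratic character $\chi$, the group $H^1(G,\mathbb{F}_p(\chi))$ is non-zero if and only if $\chi$ is one of the $\chi_s$. So $\Lambda{K^\star}^2$ is definable: it is the set of non-squares $a$ such that $\sqrt a$ lies in a dihedral extension of $K$ of degree $2p$.

Consider the formula $xy\in\Lambda{K^\star}^2$, with parameters $y=t_{(i,j)}$ for $i,j<\omega$. A finite path $f$ is realised by $t_f$. Suppose that $x$ satisfies the instances for $b\neq b'$. Then $t_bt_{b_1}t_f\equiv t_{b'}t_{b_2}t_{f'}$ modulo squares, for some $b_1\in f$ and $b_2\in f'$. This forces $f=f'$ and $\{b_1,b_2\}=\{b,b'\}$. As $f$ is a function, $b$ and $b'$ lie in different rows. So the rows are $2$-inconsistent, and the formula has $\TP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB26} S.~Anscombe and B.~Boissonneau. Elimination results for tame fields with finite residue fields. arXiv:2604.26129, 2026.

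\bibitem{AJ24} S.~Anscombe and F.~Jahnke. Characterizing NIP henselian fields. \emph{J. Lond. Math. Soc.} 109, 2024.

\bibitem{Boi24} B.~Boissonneau. Artin--Schreier extensions and combinatorial complexity in henselian valued fields. arXiv:2108.12678.

\bibitem{CDM92} Z.~Chatzidakis, L.~van den Dries and A.~Macintyre. Definable sets over finite fields. \emph{J. Reine Angew. Math.} 427, 1992.

\bibitem{Che14} A.~Chernikov. Theories without the tree property of the second kind. \emph{Ann. Pure Appl. Logic} 165, 2014.

\bibitem{CKS15} A.~Chernikov, I.~Kaplan and P.~Simon. Groups and fields with $\NTP$. \emph{Proc. Amer. Math. Soc.} 143, 2015.

\bibitem{CS19} A.~Chernikov and P.~Simon. Henselian valued fields and inp-minimality. \emph{J. Symb. Log.} 84, 2019.

\bibitem{CG96} J.~Coates and R.~Greenberg. Kummer theory for abelian varieties over local fields. \emph{Invent. Math.} 124, 1996.

\bibitem{DL26} A.~Ducros and F.~Loeser. Nash structure of curves over a valued field and tame henselian rationality. arXiv:2608.00659, 2026.

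\bibitem{DG26} A.~Dutta and R.~Ghosh. Relative approximation degrees and the henselian rationality problem over perfect fields. arXiv:2609.03451, 2026.

\bibitem{EP05} A.~J. Engler and A.~Prestel. \emph{Valued Fields}. Springer, 2005.

\bibitem{FJ16} A.~Fehm and F.~Jahnke. Fields with almost small absolute Galois group. \emph{Israel J. Math.} 214, 2016.

\bibitem{GS84} Y.~Gurevich and P.~H. Schmitt. The theory of ordered abelian groups does not have the independence property. \emph{Trans. Amer. Math. Soc.} 284, 1984.

\bibitem{JK25} F.~Jahnke and K.~Kartas. Beyond the Fontaine--Wintenberger theorem. \emph{J. Amer. Math. Soc.} 38, 2025.

\bibitem{JS26} F.~Jahnke and J.~van der Schaaf. AKE principles for deeply ramified fields. arXiv:2603.29528, 2026.

\bibitem{JSW17} F.~Jahnke, P.~Simon and E.~Walsberg. Dp-minimal valued fields. \emph{J. Symb. Log.} 82, 2017.

\bibitem{JK75} M.~Jarden and U.~Kiehne. The elementary theory of algebraic fields of finite corank. \emph{Invent. Math.} 30, 1975.

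\bibitem{KK05} H.~Knaf and F.-V. Kuhlmann. Abhyankar places admit local uniformization in any characteristic. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 38, 2005.

\bibitem{Kuh16} F.-V. Kuhlmann. The algebra and model theory of tame valued fields. \emph{J. Reine Angew. Math.} 719, 2016.

\bibitem{Kuh19} F.-V. Kuhlmann. Elimination of ramification II: Henselian rationality. \emph{Israel J. Math.} 234, 2019.

\bibitem{Kuh22} F.-V. Kuhlmann. Valued fields with finitely many defect extensions of prime degree. arXiv:2101.04707.

\bibitem{KR23} F.-V. Kuhlmann and A.~Rzepka. The valuation theory of deeply ramified fields and its connection with defect extensions. \emph{Trans. Amer. Math. Soc.} 376, 2023. arXiv:1811.04396.

\bibitem{KV14} F.-V. Kuhlmann and I.~Vlahu. The relative approximation degree in valued function fields. \emph{Math. Z.} 276, 2014.

\bibitem{OU11} A.~Onshuus and A.~Usvyatsov. On dp-minimality, strong dependence and weight. \emph{J. Symb. Log.} 76, 2011.

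\bibitem{Ray70} M.~Raynaud. \emph{Anneaux locaux hens\'eliens}. Lecture Notes in Mathematics 169, Springer, 1970.

\bibitem{Tou} P.~Touchard. Burden in Henselian valued fields. \emph{Ann. Pure Appl. Logic} 174, 2023. Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
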